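\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\CC{{\mathcal C}}
\newcommand\CI{{\mathcal I}}
\newcommand\BBR{{\mathbb R}}
\newcommand\hgt{\operatorname{ht}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}

\subjclass[2020]{20F55, 52C35, 14N20, 14M15}

\begin{document}

\title[Ideal subarrangements of inversion arrangements]
{Ideal subarrangements of smooth inversion arrangements are inductively free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Root system, arrangement of ideal type, inversion arrangement,
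Schubert variety, inductively free arrangement}

\begin{abstract}
Cuntz, R\"ohrle and Schauenburg proved that a Weyl arrangement stays inductively free when an upper ideal of positive roots is removed from it. We extend this from the Weyl arrangement to the inversion arrangement of every element whose Schubert variety for the Langlands dual group is smooth.

In simply laced types this property characterizes smoothness. In all types we show that if the ideal subarrangements of an inversion arrangement are all free, then they are all inductively free. We determine their exponents and, in the smooth case, factor the distance enumerator of their chambers.
\end{abstract}

\maketitle

\section{Introduction}

Two families of inductively free subarrangements of Weyl arrangements have received particular attention: arrangements of ideal type \cite{CRS} and inversion arrangements of rationally smooth elements \cite{Sl15}. This paper is about the arrangements obtained by intersecting a member of the first family with an inversion arrangement.

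\subsection{Ideals and inversion sets}
Let $R$ be a reduced crystallographic root system spanning a Euclidean space $V$, with positive roots $R_+$, simple roots $\Delta$, Weyl group $W$ and longest element $w_0$. We write $\alpha\preceq\beta$ if $\beta-\alpha$ is a (possibly empty) sum of positive roots. An \emph{ideal} is an upper order ideal $\CI$ of $(R_+,\preceq)$. The \emph{inversion set} of $w\in W$ is
\[
N(w):=\{\beta\in R_+\mid w^{-1}\beta\in -R_+\}.
\]
These are exactly the sets $\{\beta\in R_+\mid(\beta,y)>0\}$ with $y\in V$ regular.

Let $X_w$ and $X_w^\vee$ be the Schubert varieties indexed by $w$ in the flag varieties of the complex semisimple groups with root systems $R$ and $R^\vee$, respectively. They coincide when $R$ is simply laced. We call $w$ \emph{rationally smooth} if $X_w$, or equivalently $X_w^\vee$, is rationally smooth.

\subsection{Ideal subarrangements of inversion arrangements}
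For $T\subseteq R_+$ let $\CA(T)$ be the arrangement of the hyperplanes $H_\beta=\beta^\perp$ with $\beta\in T$. Its \emph{distance enumerator} is
\[
Z_T(q):=\sum_{K} q^{|\{\beta\in T\,\mid\,(\beta,K)<0\}|},
\]
where $K$ runs over the chambers of $\CA(T)$. Put $[m]:=1+q+\dots+q^{m-1}$.

\begin{defn}
For an ideal $\CI$ and $w\in W$, set $\CA_{\CI,w}:=\CA(N(w)\setminus\CI)$.
\end{defn}

Thus $\CA_{\CI,w_0}$ is the arrangement of ideal type $\CA_\CI$, and $\CA_{\varnothing,w}$ is the inversion arrangement of $w$. The sets $N(w)\setminus\CI$ are the \emph{subsets of Weyl type} of Sommers and Tymoczko \cite{ST06}. They arise when Schubert varieties are intersected with Hessenberg varieties, cf.~\cite{HLP}.

Freeness of $\CA_\CI$ was proved in \cite{ST06} for the classical types and in \cite{ABCHT} in general. R\"ohrle \cite{Ro17} obtained inductive freeness apart from some ideals in type $E_8$, and these were settled by computer in \cite{CRS}. The product formula in the next theorem was conjectured in \cite{ST06} and proved by Abe, Horiguchi, Masuda, Murai and Sato.

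\begin{theorem}[\cite{CRS}, \cite{AHMMS}]
\label{thm:ideal}
For every ideal $\CI$ the arrangement $\CA_\CI$ is inductively free. If $d_1,\dots,d_\ell$ are its exponents, then $Z_{R_+\setminus\CI}(q)=\prod_i[d_i+1]$.
\end{theorem}

For rationally smooth $w$, Slofstra \cite{Sl15} showed that $\CA_{\varnothing,w}$ is inductively free. The corresponding product formula follows from his work together with \cite{OPY} and \cite{OY}.

An intersection of two inductively free arrangements need not even be free. Our main result shows that inductive freeness does survive for smooth elements. Since the flag variety $X_{w_0}^\vee$ is smooth, the theorem of \cite{CRS} is the case $w=w_0$.

\begin{theorem}
\label{thm:main}
Let $R$ be a reduced root system and $w\in W$. Consider the conditions:
\begin{itemize}
\item[(i)] $X_w^\vee$ is smooth;
\item[(ii)] $\CA_{\CI,w}$ is inductively free for every ideal $\CI$ in $R_+$;
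\item[(iii)] $\CA_{\CI,w}$ is free for every ideal $\CI$ in $R_+$.
\end{itemize}
Then {\rm(i)} implies {\rm(ii)}, and {\rm(ii)} is equivalent to {\rm(iii)}. If $R$ is simply laced, then all three conditions are equivalent.
\end{theorem}

The exponents obey a dual partition rule for a height function that depends on $w$ but not on $\CI$. For $\beta\in N(w)$ let $D_w(\beta):=\{\gamma\in N(w)\mid\gamma\prec\beta\}$ and
\[
\hgt_w(\beta):=1+|D_w(\beta)|-|\{\BBR\beta+\BBR\gamma\mid\gamma\in D_w(\beta)\}|.
\]
For $w=w_0$ this is the usual height, cf.~\cite{ABCHT}.

\begin{theorem}
\label{thm:exp}
Suppose that $w$ satisfies condition {\rm(iii)}. Let $\CI$ be an ideal and let $d_1,\dots,d_\ell$ be the exponents of $\CA_{\CI,w}$.
\begin{itemize}
\item[(a)] For $k\ge1$, the number of $i$ with $d_i\ge k$ equals the number of $\beta\in N(w)\setminus\CI$ with $\hgt_w(\beta)=k$.
\item[(b)] If $X_w^\vee$ is smooth, then $Z_{N(w)\setminus\CI}(q)=\prod_i[d_i+1]$.
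\end{itemize}
\end{theorem}

\begin{remarks}
(a) The dual group is needed in (i). In type $C_3$ there is a smooth $X_w$ for which some $\CA_{\CI,w}$ is not free (Example \ref{ex:dual}). In particular, (i) cannot be weakened to rational smoothness.

(b) Theorem \ref{thm:main} covers irreducible arrangements that are isomorphic neither to an arrangement of ideal type nor to the inversion arrangement of a rationally smooth element (Example \ref{ex:new}).

(c) We use Theorem \ref{thm:ideal}, the smoothness criterion of Billey and Postnikov \cite{BP}, and Slofstra's structure theorem for rationally smooth elements. These rest in part on computer calculations; the arguments added here need none. As in \cite{Ro17} and \cite{Sl15}, the induction proceeds along modular coatoms. The new points are that these coatoms survive the removal of an ideal, and that the elements without such a coatom lead back to arrangements of ideal type. A different link between inversion sets and ideals is Peterson translation \cite{Sl16}, which can change the intersection lattice.

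(d) Condition (iii) involves all ideals at once. We have not been able to decide whether freeness of a single $\CA_{\CI,w}$ always implies its inductive freeness. Proposition \ref{prop:B} gives this in type $B$. For arbitrary subarrangements of Weyl arrangements the implication is false \cite{HR21}.
\end{remarks}

Our references for root systems and arrangements are \cite{Bou} and \cite{OT}.

\section{Arrangements and freeness}

\subsection{Free and inductively free arrangements}
An arrangement $\CA$ is \emph{free} if its module of logarithmic derivations is free. The degrees of a homogeneous basis then form the multiset $\exp\CA$ of \emph{exponents}. Empty arrangements are \emph{inductively free}. A non-empty $\CA$ is inductively free if, for some $H\in\CA$, both $\CA':=\CA\setminus\{H\}$ and the restriction $\CA^H$ are inductively free and $\exp\CA^H\subseteq\exp\CA'$. We use the following standard facts.

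\begin{itemize}
\item Localizations of free arrangements are free, and the exponents of a free arrangement are the roots of its characteristic polynomial \cite[Thms.~4.37, 4.137]{OT}. In particular, if $\CA(T)$ is free, so is $\CA(T\cap U)$ for every subspace $U$.
\item Any two of the following statements imply the third: $\CA$ is free with exponents $\{d_1,\dots,d_\ell\}$; $\CA'$ is free with exponents $\{d_1,\dots,d_{\ell-1},d_\ell-1\}$; $\CA^H$ is free with exponents $\{d_1,\dots,d_{\ell-1}\}$. If $\CA$ and $\CA'$ are both free, then all three hold, with $d_\ell=|\CA|-|\CA^H|$ \cite[Thms.~4.46, 4.51]{OT}.
\item A product is free, or inductively free, if and only if its factors are \cite[Prop.~4.28]{OT}, \cite{HR15}. Arrangements of rank at most two are inductively free.
\end{itemize}

\subsection{Modular functionals}
A linear functional $\lambda\neq0$ on $V$ is called \emph{modular for} $T\subseteq R_+$ if the plane spanned by any two distinct roots of $T\setminus\ker\lambda$ contains a root of $T\cap\ker\lambda$. The next lemma is the usual argument for modular coatoms, cf.~\cite[Thm.~4.58]{OT} and \cite{BEZ}.

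\begin{lemma}
\label{lem:mod}
Let $\lambda$ be modular for $T$. Put $T_0:=T\cap\ker\lambda$ and $m:=|T\setminus T_0|$.
\begin{itemize}
\item[(a)] If $\CA(T_0)$ is inductively free, then so is $\CA(T)$. Its exponents arise from those of $\CA(T_0)$ by replacing one $0$ by $m$.
\item[(b)] If $\lambda\ge0$ on $T$, then $Z_T(q)=[m+1]\,Z_{T_0}(q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\lambda=(z,\cdot)$. Then $\CA(T_0)$ is the product of an arrangement $\CB$ in $z^\perp$ with the empty arrangement in $\BBR z$.

(a) Add the roots $\gamma\in T\setminus T_0$ one at a time. By modularity, the restriction to $H_\gamma$ at each step consists of the $H_\beta\cap H_\gamma$ with $\beta\in T_0$. Projection along $z$ identifies it with $\CB$, and the claim follows.

(b) A chamber $K$ of $\CA(T_0)$ is a union of lines parallel to $z$. Each of the $m$ new hyperplanes meets each of these lines once, and no two of them meet inside $K$. So they cut $K$ into $m+1$ chambers. Moving in the direction $z$, the number of new roots that are negative on these chambers is $m,m-1,\dots,0$.
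\end{proof}

\subsection{Some non-free arrangements}
A \emph{circuit} is a minimal linearly dependent set. We say that $T$ has \emph{shape} $(m,t)$ if it has rank three and $m$ elements, no plane contains four of them, and exactly $t$ planes contain three of them.

\begin{lemma}
\label{lem:nonfree}
The arrangement $\CA(T)$ is not free if $T$ is a circuit with at least four elements, or if $T$ has one of the shapes $(4,0)$, $(5,1)$, $(6,2)$, $(6,3)$, $(7,5)$.
\end{lemma}

\begin{proof}
A free circuit with $m\ge4$ elements would have non-zero exponents $\{1,\dots,1,2\}$. The coefficient of its characteristic polynomial in codimension two would then be $\binom m2-1$, whereas it is $\binom m2$.

For shape $(m,t)$, the characteristic polynomial of the essentialization is
\[
(q-1)\Big(q^2-(m-1)q+\binom{m-1}2-t\Big).
\]
The quadratic factor has discriminant $4t-(m-1)(m-3)$, which is negative in each listed case.
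\end{proof}

\section{Inversion sets of smooth elements}

\subsection{Patterns}
For a subspace $U\subseteq V$, the set $R\cap U$ is a root system with positive roots $R_+\cap U$. Its partial order is contained in that of $R_+$, so $\CI\cap U$ is an ideal whenever $\CI$ is. Also $N(w)\cap U$ is the inversion set of an element $w_U$ of the Weyl group of $R\cap U$.

\begin{theorem}[{\cite[Thms.~2.2--2.4]{BP}}]
\label{thm:BP}
Let $w\in W$.
\begin{itemize}
\item[(a)] If $X_w^\vee$ is smooth, or rationally smooth, then so is $X_{w_U}^\vee$ for every $U$.
\item[(b)] Suppose that $R\cap U$ has type $B_2$, with long simple root $a$ and short simple root $b$. If $X_w^\vee$ is smooth, then $N(w)\cap U\neq\{a,a+b,a+2b\}$.
\item[(c)] Suppose that $R$ is simply laced and $X_w$ is singular. Then there is a $U$ such that $w_U$ is $s_2s_1s_3s_2$ or $s_1s_2s_3s_2s_1$ in type $A_3$, or $s_2s_1s_3s_4s_2$ in type $D_4$. In each case $s_2$ belongs to the central node.
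\end{itemize}
\end{theorem}

For (b), note that the singular pattern of type $B_2$ in \cite{BP} has two short inversions and one long inversion. We apply this to $R^\vee$, which interchanges the lengths.

\subsection{Chain decompositions}
For $A\subseteq\Delta$ let $R_A^+$ be the set of positive roots in the span of $A$. Let $W_A$ be the corresponding parabolic subgroup and $w_A$ its longest element.

\begin{theorem}[{\cite[Thms.~3.9, 4.3]{Sl15}}]
\label{thm:Sl}
Let $R$ be irreducible of rank at least three. Let $w$ be rationally smooth and not contained in $W_A$ for any $A\neq\Delta$. Then one of the following holds.
\begin{itemize}
\item[(a)] There is a modular functional $\lambda$ for $N(w)$ with $\lambda\ge0$ on $N(w)$.
\item[(b)] $w=w_0$.
\item[(c)] $R$ has type $E_k$ and $w=w_Aw_Cw_B$, where $A\cup B=\Delta$ and $C=A\cap B$. Here $A$ and $B$ have, in some order, types $E_l$ and $D_{k-1}$, and $C$ has type $D_{l-1}$, for some $5\le l<k$ (with $E_5=D_5$).
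\end{itemize}
\end{theorem}

We explain the translation from \cite{Sl15}. The elements in (c) are the $w_{kl}^{\pm1}$ of that paper. Outside (b) and (c), Slofstra shows that one of the elements $w'=w^{\pm1}$ has a left chain Billey--Postnikov decomposition. He also shows that, for some $\alpha\in\Delta$, the set $N(w')\cap R^+_{\Delta\setminus\{\alpha\}}$ then defines a modular coatom of $\CA(N(w'))$. This says that the coefficient of $\alpha$ is a modular functional for $N(w')$, and it is non-negative on $R_+$. If $w'=w^{-1}$, we transport it by means of $N(w)=-wN(w^{-1})$.

The next two lemmas describe the effect of removing an ideal in cases (a) and (c).

\begin{lemma}
\label{lem:trunc}
In case {\rm(a)} of Theorem \ref{thm:Sl}, suppose that $X_w^\vee$ is smooth. Then $\lambda$ is modular for $N(w)\setminus\CI$ for every ideal $\CI$.
\end{lemma}

\begin{proof}
Let $\gamma,\gamma'\in N(w)\setminus\CI$ be distinct roots on which $\lambda$ is positive. The plane $U$ that they span contains some $\beta\in N(w)$ with $\lambda(\beta)=0$. When $\beta$ is written in terms of $\gamma$ and $\gamma'$, the two coefficients have opposite signs. So we may assume that $\gamma$ lies in the open cone spanned by $\beta$ and $\gamma'$. It suffices to prove $\beta\preceq\gamma$, for then $\beta\notin\CI$.

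The system $R\cap U$ has type $A_2$ or $B_2$, and $\gamma$ is not simple in it. If $\beta$ is simple in it, we are done. Otherwise the type is $B_2$, with positive roots $a$, $a+b$, $a+2b$, $b$ in angular order, and $(\beta,\gamma,\gamma')$ is either $(a+b,a+2b,b)$ or $(a+2b,a+b,a)$. In the first case $\beta\preceq\gamma$. In the second case $\lambda(b)=-\lambda(\gamma)<0$, so $N(w)\cap U=\{a,a+b,a+2b\}$. This contradicts Theorem \ref{thm:BP}(b).
\end{proof}

\begin{lemma}
\label{lem:exc}
In case {\rm(c)} of Theorem \ref{thm:Sl}, there is a linear automorphism $\varphi$ of $V$ which maps $N(w)\setminus\CI$ onto the complement of an ideal in $R_+$, for every ideal $\CI$.
\end{lemma}

\begin{proof}
Put $v:=w_Aw_C\in W_A$. The set $N(w_Cw_B)=R_B^+\setminus R_C^+$ is disjoint from $R_A^+$. Hence lengths add in the product $w=w_A\cdot w_Cw_B$, and
\[
N(w)=R_A^+\cup w_A(R_B^+\setminus R_C^+).
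\]
Since $w_C$ permutes $R_B^+\setminus R_C^+$ and $vR_C^+\subseteq R_A^+$, this becomes
\begin{equation}
\label{eq:union}
N(w)=R_A^+\cup vR_B^+ .
\end{equation}

Let $\sigma_A:=-w_A$ and $\sigma_C:=-w_C$, regarded as diagram automorphisms of $A$ and $C$. Then $v$ agrees with $\sigma_A\sigma_C$ on $C$. The map $\sigma_C$ is the identity if $l-1$ is even, and swaps the two fork nodes if $l-1$ is odd. In either case it extends to the diagram of type $D_{k-1}$. Take this extension on that diagram and the identity on the other one. We obtain diagram automorphisms $\tau_A$ of $A$ and $\tau_B$ of $B$ which preserve $C$ and satisfy $\tau_A\sigma_C=\tau_B$ on $C$.

As $v\in W_A$, the set $A\cup v(B\setminus C)$ is a basis of $V$. Define
\[
\varphi(\alpha):=\tau_A\sigma_A(\alpha)\quad(\alpha\in A),\qquad
\varphi(v\beta):=\tau_B(\beta)\quad(\beta\in B\setminus C).
\]
This maps the basis bijectively onto $\Delta$. For $\beta\in C$ we have $\varphi(v\beta)=\tau_A\sigma_C(\beta)=\tau_B(\beta)$, so the second formula holds for all $\beta\in B$. Hence $\varphi$ restricts to an automorphism of the poset $R_A^+$, and $\varphi v$ restricts to an automorphism of the poset $R_B^+$.

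The set $R_A^+\setminus\CI$ is a lower order ideal of $R_A^+$. Since $vB\subseteq R_+$, the set $\{\beta\in R_B^+\mid v\beta\notin\CI\}$ is a lower order ideal of $R_B^+$. By \eqref{eq:union}, $\varphi(N(w)\setminus\CI)$ is therefore the union of a lower order ideal of $R_A^+$ and one of $R_B^+$. Both are lower order ideals of $R_+$, and so is their union.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:exp}}

Condition (ii) of Theorem \ref{thm:main} clearly implies (iii). In \S\ref{ss:smooth} we prove that (i) implies (ii), together with Theorem \ref{thm:exp}(b). For the remaining implications we may take $R$ irreducible, and type $G_2$ needs no argument. In \S\ref{ss:ADE} we deduce (i) from (iii) in simply laced types. In \S\S\ref{ss:B}--\ref{ss:F} we deduce (ii) from (iii) in types $B$, $C$ and $F_4$. Theorem \ref{thm:exp}(a) is proved in \S\ref{ss:exp}.

\subsection{Smooth elements}
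\label{ss:smooth}
Call $T\subseteq R_+$ \emph{good} if $\CA(T)$ is inductively free and $Z_T(q)=\prod_i[d_i+1]$, where the $d_i$ are its exponents. This property does not depend on the ambient space, and it is preserved by linear isomorphisms and direct sums. By Lemma \ref{lem:mod}, $T$ is good if it has a modular functional $\lambda$, non-negative on $T$, such that $T\cap\ker\lambda$ is good. In particular, sets of rank at most two are good: in rank two, let $\lambda$ vanish on an extreme ray of the cone spanned by $T$.

Let $X_w^\vee$ be smooth. We show by induction on the rank of $R$ that $T:=N(w)\setminus\CI$ is good. Using Theorem \ref{thm:BP}(a), we may assume that $R$ is irreducible of rank at least three and that $w$ lies in no proper $W_A$. Then Theorem \ref{thm:Sl} applies.

In case (a), $\lambda$ is modular for $T$ by Lemma \ref{lem:trunc}. For $U:=\ker\lambda$, the set
\[
T\cap U=N(w_U)\setminus(\CI\cap U)
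\]
is good by Theorem \ref{thm:BP}(a) and induction. So $T$ is good. In case (b), $T$ is good by Theorem \ref{thm:ideal}. In case (c), it is good by Lemma \ref{lem:exc} and Theorem \ref{thm:ideal}.

\subsection{Simply laced types}
\label{ss:ADE}
Suppose that $X_w$ is singular. Choose $U$ as in Theorem \ref{thm:BP}(c), and let $\alpha_1,\alpha_2,\dots$ be the simple roots of $R\cap U$. For the first and third patterns, $N(w)\cap U$ is
\begin{gather*}
\{\alpha_2,\ \alpha_1+\alpha_2,\ \alpha_2+\alpha_3,\ \alpha_1+\alpha_2+\alpha_3\},\quad\text{respectively}\\
\{\alpha_2,\ \alpha_1+\alpha_2,\ \alpha_2+\alpha_3,\ \alpha_2+\alpha_4,\ \alpha_1+2\alpha_2+\alpha_3+\alpha_4\}.
\end{gather*}
Both are circuits, so $\CA_{\varnothing,w}$ is not free by Lemma \ref{lem:nonfree}. For the second pattern, $N(w)\cap U=(R_+\cap U)\setminus\{\alpha_2\}$. Let $\CI:=\{\gamma\in R_+\mid\gamma\succeq\alpha_1+\alpha_2+\alpha_3\}$. Then
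\[
(N(w)\setminus\CI)\cap U=\{\alpha_1,\ \alpha_3,\ \alpha_1+\alpha_2,\ \alpha_2+\alpha_3\}
\]
is a circuit, so $\CA_{\CI,w}$ is not free. Thus (iii) implies (i).

\subsection{Type $B$}
\label{ss:B}
A set $P\subseteq R_+$ is \emph{closed} if it contains every root which is the sum of two of its elements. In every type, the complement of $N(w)\setminus\CI$ in $R_+$ is closed. Indeed, if one summand lies in $\CI$, then so does the sum, and if neither summand lies in $N(w)$, then the sum does not. So the following proposition settles type $B$. (A classification of all free subarrangements in type $B$ appears in \cite{TypeB}; we do not use it.)

\begin{prop}
\label{prop:B}
Let $R$ have type $B_n$, and let $T\subseteq R_+$ be such that $P:=R_+\setminus T$ is closed. If $\CA(T)$ is free, then it is inductively free.
\end{prop}

\begin{proof}
Let $E:=\{\pm e_1,\dots,\pm e_n\}$ be the set of short roots. For $u,v\in E$ with $u\neq\pm v$, write $u>v$ if $u-v\in P$, and $u\sim v$ if $u-v\in\pm T$. Exactly one of $u>v$, $v>u$ and $u\sim v$ holds. As $P$ is closed, $u>v>v'$ implies $u>v'$ whenever $u\ne\pm v'$.

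Let $F:=E\cap P$ if this set is non-empty, and $F:=E$ otherwise. Put $L(u):=\{v\in E\mid u>v\}$, and choose $b\in F$ with $|L(b)|$ maximal. We claim:
\begin{equation}
\label{eq:claim}
\text{if $b\sim u$, $b\sim u'$ and $u\neq\pm u'$, then $u\sim u'$.}
\end{equation}
Suppose instead that $u>u'$, and let $U$ be the span of $b,u,u'$. We list roots up to sign.

\emph{Step 1: $u\in F$.} We may assume $F=E\cap P$, so $b\in P$. Then $-u,-u'\notin P$, because $b-u,b-u'\notin P$. Suppose that $u\notin P$. Then also $u'\notin P$, since $u-u'\in P$. So $T\cap U$ consists of $u$, $u'$, $b-u$, $b-u'$ and a subset of $\{b+u,\ b+u',\ u+u'\}$. The coplanar triples among these seven roots are
\begin{gather*}
\{u,b-u,b+u\},\quad\{u',b-u',b+u'\},\quad\{u,u',u+u'\},\\
\{b+u,b-u',u+u'\},\quad\{b-u,b+u',u+u'\}.
\end{gather*}
Hence $T\cap U$ has one of the shapes in Lemma \ref{lem:nonfree}, a contradiction.

\emph{Step 2: if $v\in L(b)$ and $v\ne-u$, then $u>v$.} We have $v\neq u,u'$, and $v>u$ is impossible as it would give $b>u$. Suppose that $u\sim v$.

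If $v\neq-u'$, then $u'\sim v$, since $u'>v$ would give $u>v$, and $v>u'$ would give $b>u'$. The differences of $b,u,u',v$ span a subspace which meets $R$ in a system of type $A_3$. It meets $T$ in the circuit $\{b-u,\ u-v,\ v-u',\ u'-b\}$, which is impossible.

If $v=-u'$, then $b+u'$, $u-u'$ and their sum $b+u$ lie in $P$. So the long roots of $T\cap U$ are $b-u$, $b-u'$ and $u+u'$. If $E\cap P=\varnothing$, then $T\cap U$ has shape $(6,3)$. Otherwise $b,u\in P$, and $\pm u'\notin P$ because $u+u',b-u'\notin P$; then $T\cap U$ has shape $(4,0)$. Both cases contradict Lemma \ref{lem:nonfree}, which completes Step 2.

If $-u\in L(b)$, then $-b\in L(u)$. So sending $-u$ to $-b$ and fixing all other elements gives an injection $L(b)\to L(u)\setminus\{u'\}$. As $u'\in L(u)$ and $u\in F$, this contradicts the choice of $b$. This proves \eqref{eq:claim}.

Two further observations are needed. First, if $b\sim u$ and $b\sim-u$, then $u\in\pm T$. Otherwise $E\cap P\ne\varnothing$, so $b\in P$, and one of $b\pm u$ lies in $P$. Second, if $b\in\pm T$, then $E\cap P=\varnothing$, so all short roots lie in $\pm T$. Together with \eqref{eq:claim}, these show that $(b,\cdot)$ is modular for $T$. The set $T\cap b^\perp$ satisfies the hypotheses of the proposition in type $B_{n-1}$. We conclude by Lemma \ref{lem:mod}(a) and induction on $n$.
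\end{proof}

\subsection{Type $C$}
\label{ss:C}
Let $R_+=\{e_i\pm e_j\mid i<j\}\cup\{2e_i\}$ in $\BBR^n$, and write $N(w)=\{\beta\in R_+\mid(\beta,y)>0\}$ with $y$ regular. Assume (iii), and let $T:=N(w)\setminus\CI$.

Suppose first that, for some $i$, we have $y_j<0$ for all $j\neq i$. Then each root in $T$ is the difference of two of the affinely independent points $e_1,\dots,e_n,-e_i$. So $\CA(T)$ is a graphic arrangement. A free graphic arrangement is supersolvable \cite[Thm.~3.3]{ER}, hence inductively free \cite[Thm.~4.58]{OT}.

Now suppose that $y$ has at least two positive coordinates. We claim that
\begin{equation}
\label{eq:C}
\text{$i<k$ and $y_i+y_k>0$ imply $y_k>0$.}
\end{equation}
If this fails for $i,k$, choose $j\neq i$ with $y_j>0$, and consider the subsystem of type $C_3$ on the coordinates $i,j,k$. In type $C$ one has $\beta\preceq\gamma$ exactly when all initial sums of the coordinates of $\gamma-\beta$ are non-negative. So the order of this subsystem is induced from $R_+$, and each of its ideals is the intersection of the subsystem with an ideal of $R_+$. Hence (iii) passes to the subsystem.

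Renumber the three coordinates in increasing order. As only signs and relative absolute values matter, we may assume that they form one of the vectors $y$ below. The table lists the inversions of height at most $h$.
\[
\begin{array}{c|c|l|c}
y&h&\text{inversions of height}\le h&\text{shape}\\\hline
(3,2,-1)&3&e_1-e_2,\ e_1\pm e_3,\ e_2\pm e_3,\ 2e_2&(6,3)\\
(2,3,-1)&3&e_1\pm e_3,\ e_2\pm e_3,\ 2e_2&(5,1)\\
(3,1,-2)&3&e_1-e_2,\ e_1\pm e_3,\ e_2-e_3,\ 2e_2&(5,1)\\
(1,3,-2)&5&e_1+e_2,\ e_1-e_3,\ e_2\pm e_3,\ 2e_1,\ 2e_2&(6,3)\\
(3,-2,1)&4&e_1\pm e_2,\ e_1\pm e_3,\ 2e_3&(5,1)\\
(3,-1,2)&2&e_1-e_2,\ e_1-e_3,\ e_2+e_3,\ 2e_3&(4,0)\\
(2,-1,3)&5&e_1\pm e_2,\ e_1+e_3,\ e_2+e_3,\ 2e_1,\ 2e_3&(6,3)
\end{array}
\]
By Lemma \ref{lem:nonfree} each row contradicts (iii). This proves \eqref{eq:C}.

The set $P:=R_+\setminus T$ is closed in type $C_n$. We check that it becomes closed in type $B_n$ when each $2e_i$ is replaced by $e_i$. Relations among the roots $e_i\pm e_j$ are the same in both systems. If $e_i-e_j,2e_j\in P$, then $e_i+e_j\in P$ and hence $2e_i\in P$. Finally, let $2e_i,2e_k\in P$ with $i<k$. If $e_i+e_k$ were in $T$, then \eqref{eq:C} and $2e_k\preceq e_i+e_k$ would give $2e_k\in T$. So $e_i+e_k\in P$. By Proposition \ref{prop:B}, $\CA(T)$ is inductively free.

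\subsection{Type $F_4$}
\label{ss:F}
The Weyl arrangement of type $F_4$ has a linear automorphism interchanging its two $W$-orbits of hyperplanes. So all its restrictions to hyperplanes are isomorphic to the restriction to $e_4^\perp$. This is the arrangement $\CC$ of the $13$ planes in $\BBR^3$ with normal vectors in $\{0,\pm1\}^3$.

Regard $\CC$ as an arrangement of projective lines. Each of the three coordinate lines contains four quadruple points. Each of the six lines of type $(1,\pm1,0)$ contains two double, two triple and two quadruple points. Each of the four lines of type $(1,\pm1,\pm1)$ contains three double and three quadruple points. The characteristic polynomial of $\CC$ has roots $1,5,7$.

\begin{lemma}
\label{lem:13}
Every free subarrangement $\CB$ of $\CC$ is inductively free.
\end{lemma}

\begin{proof}
We may assume that $\CB$ has rank three and exponents $\{1,a,b\}$ with $a\le b$. By addition-deletion and induction, it suffices to find $H\in\CB$ with $|\CB^H|\in\{a+1,b+1\}$. By a theorem of Abe \cite{Abe}, each $H\in\CB$ satisfies $|\CB^H|\le a+1$ or $|\CB^H|=b+1$. So suppose that $|\CB^H|\le a$ for all $H$.

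Let $\CB$ have $f$ intersection points $p$, with multiplicities $m_p$. Then
\[
\sum_p(m_p-1)=ab+a+b,\qquad \sum_pm_p\le a(a+b+1),\qquad \sum_p(3-m_p)\ge3,
\]
the last being Melchior's inequality for real line arrangements \cite{Mel}. These give $f\le a^2-b$ and $2f\ge ab+a+b+3$, whence $2a^2\ge(a+3)(b+1)$. Since $a+b\le12$, the pair $(a,b)$ is $(5,5)$ or $(6,6)$. The latter would force $\CB=\CC$, whose characteristic polynomial is different.

So $\CB$ arises from $\CC$ by deleting two lines, and it retains at least eight of the ten lines with six points. A remaining line loses a point only if it meets a deleted line in a double point, or both deleted lines in a triple point. By the incidences listed above, this happens to at most six lines. Hence some $H\in\CB$ has $|\CB^H|=6>a$, a contradiction.
\end{proof}

Now assume (iii). We show by induction on $|T|$ that $\CA(T)$ is inductively free for $T=N(w)\setminus\CI$. Let $\beta$ be maximal in $T$. Then
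\begin{equation}
\label{eq:peel}
T\setminus\{\beta\}=N(w)\setminus\big(\CI\cup\{\gamma\in R_+\mid\gamma\succeq\beta\}\big),
\end{equation}
so $\CA(T\setminus\{\beta\})$ is inductively free by induction. As $\CA(T)$ is free too, the restriction $\CA(T)^{H_\beta}$ is free, and its exponents are contained in those of $\CA(T\setminus\{\beta\})$. It is inductively free by Lemma \ref{lem:13}, and hence so is $\CA(T)$. This completes the proof of Theorem \ref{thm:main}.

\subsection{The exponents}
\label{ss:exp}
Let $R$ be arbitrary and assume (iii). Let $\beta$ be maximal in $T=N(w)\setminus\CI$. By \eqref{eq:peel}, both $\CA(T)$ and $\CA(T\setminus\{\beta\})$ are free. So adding $\beta$ raises one exponent from $h-1$ to $h$, where
\[
h=1+|T\setminus\{\beta\}|-|\{\BBR\beta+\BBR\gamma\mid\gamma\in T\setminus\{\beta\}\}|.
\]
Theorem \ref{thm:exp}(a) follows by induction on $|T|$ once we show that $h=\hgt_w(\beta)$.

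We have $D_w(\beta)\subseteq T$, and every other $\gamma\in T\setminus\{\beta\}$ is incomparable with $\beta$. In a root system of rank two, the only incomparable pair of positive roots is the pair of simple roots, and all other positive roots lie above both. Since $\beta$ is maximal in $T$, the plane $\BBR\beta+\BBR\gamma$ contains no third element of $T$. So such a $\gamma$ contributes $1$ to each of the two cardinalities in the formula for $h$. Therefore $h=\hgt_w(\beta)$, and Theorem \ref{thm:exp} is proved.

\subsection{Two examples}

\begin{example}
\label{ex:dual}
Let $R$ have type $C_3$ and let $w=s_3s_2s_1\cdot s_2s_3s_2s_3$, where $s_3$ is the reflection in $2e_3$. Then $X_w$ is the preimage of a linear subspace $\mathbb P^3\subset\mathbb P^5$ in the flag variety of $\mathrm{Sp}_6$, so it is smooth. For the ideal $\CI=\{2e_1\}$, the set
\[
N(w)\setminus\CI=\{e_1\pm e_2,\ e_1+e_3,\ e_2+e_3,\ 2e_2,\ 2e_3\}
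\]
has shape $(6,3)$. Hence $\CA_{\CI,w}$ is not free.
\end{example}

\begin{example}
\label{ex:new}
Let $R$ have type $D_8$, and let $N(w)$ be defined by $y=(4,3,-8,-7,-6,-5,2,1)$. It consists of the positive roots of the subsystem $D_4$ on the coordinates $1,2,7,8$, together with $e_1-e_k$ and $e_2-e_k$ for $3\le k\le6$. For these $k$, the functional $(e_k,\cdot)$ is modular for every $N(w)\setminus\CI$. So $w$ satisfies (ii) by Lemma \ref{lem:mod} and Theorem \ref{thm:ideal}, and $X_w$ is smooth. For $\CI=\{e_1+e_j\mid2\le j\le7\}$, the arrangement $\CA_{\CI,w}$ is irreducible with exponents $\{1,2,2,2,2,3,3,3\}$.

The roots $e_1-e_2$, $e_1-e_k$, $e_2-e_k$ give a localization with non-zero exponents $\{1,2,2,2,2\}$, in which one root belongs to four coplanar triples. For an arrangement of ideal type this would require a node of valency four in the Dynkin diagram. Since localizations of arrangements of ideal type are again of ideal type, $\CA_{\CI,w}$ is not isomorphic to such an arrangement.

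The localization at the subsystem $D_4$ has non-zero exponents $\{1,3,3,3\}$, so it is not a Weyl arrangement. It has no modular coatom, because its localizations of rank three have at most six hyperplanes. By Theorems \ref{thm:BP}(a) and \ref{thm:Sl}, $\CA_{\CI,w}$ is not isomorphic to the inversion arrangement of a rationally smooth element.
\end{example}

\begin{thebibliography}{AHMMS}

\bibitem[Abe14]{Abe}
T.~Abe, \emph{Roots of characteristic polynomials and intersection points of line arrangements}, J. Singul. \textbf{8} (2014).

\bibitem[ABCHT]{ABCHT}
T.~Abe, M.~Barakat, M.~Cuntz, T.~Hoge, and H.~Terao, \emph{The freeness of ideal subarrangements of Weyl arrangements}, J. Eur. Math. Soc. \textbf{18} (2016), 1339--1348.

\bibitem[AHMMS]{AHMMS}
T.~Abe, T.~Horiguchi, M.~Masuda, S.~Murai, and T.~Sato, \emph{Hessenberg varieties and hyperplane arrangements}, J. Reine Angew. Math. \textbf{764} (2020), 241--286.

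\bibitem[BP05]{BP}
S.~Billey and A.~Postnikov, \emph{Smoothness of Schubert varieties via patterns in root subsystems}, Adv. in Appl. Math. \textbf{34} (2005), 447--466; arXiv:math/0205179.

\bibitem[BEZ90]{BEZ}
A.~Bj\"orner, P.~H. Edelman, and G.~M. Ziegler, \emph{Hyperplane arrangements with a lattice of regions}, Discrete Comput. Geom. \textbf{5} (1990), 263--288.

\bibitem[Bou68]{Bou}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem[CRS17]{CRS}
M.~Cuntz, G.~R\"ohrle, and A.~Schauenburg, \emph{Arrangements of ideal type are inductively free}, arXiv:1711.09760.

\bibitem[ER94]{ER}
P.~H. Edelman and V.~Reiner, \emph{Free hyperplane arrangements between $A_{n-1}$ and $B_n$}, Math. Z. \textbf{215} (1994), 347--365.

\bibitem[FWB26]{TypeB}
\emph{The freeness of Weyl subarrangements of type $B$}, preprint, arXiv:2612.33020.

\bibitem[HR15]{HR15}
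T.~Hoge and G.~R\"ohrle, \emph{On inductively free reflection arrangements}, J. Reine Angew. Math. \textbf{701} (2015), 205--220.

\bibitem[HR19]{HR21}
T.~Hoge and G.~R\"ohrle, \emph{Some remarks on free arrangements}, arXiv:1903.01438.

\bibitem[HLP25]{HLP}
J.~Hong, E.~Lee, and S.~Park, \emph{Intersections of Schubert varieties and smooth $T$-stable subvarieties of flag varieties}, arXiv:2506.21180.

\bibitem[Mel41]{Mel}
E.~Melchior, \emph{\"Uber Vielseite der projektiven Ebene}, Deutsche Math. \textbf{5} (1941), 461--475.

\bibitem[OPY08]{OPY}
S.~Oh, A.~Postnikov, and H.~Yoo, \emph{Bruhat order, smooth Schubert varieties, and hyperplane arrangements}, J. Combin. Theory Ser. A \textbf{115} (2008), 1156--1166.

\bibitem[OY10]{OY}
S.~Oh and H.~Yoo, \emph{Bruhat order, rationally smooth Schubert varieties, and hyperplane arrangements}, Proceedings of FPSAC 2010, Discrete Math. Theor. Comput. Sci. Proc., 2010.

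\bibitem[OT92]{OT}
P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Springer-Verlag, Berlin, 1992.

\bibitem[R\"oh17]{Ro17}
G.~R\"ohrle, \emph{Arrangements of ideal type}, J. Algebra \textbf{484} (2017), 126--167.

\bibitem[Slo14]{Sl16}
W.~Slofstra, \emph{A pattern avoidance criterion for free inversion arrangements}, arXiv:1409.7299.

\bibitem[Slo15]{Sl15}
W.~Slofstra, \emph{Rationally smooth Schubert varieties and inversion hyperplane arrangements}, Adv. Math. \textbf{285} (2015), 709--736; arXiv:1312.7540.

\bibitem[ST06]{ST06}
E.~Sommers and J.~Tymoczko, \emph{Exponents for $B$-stable ideals}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3493--3509.

\end{thebibliography}

\end{document}
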